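\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}[section]
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{mainproposition}[maintheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{maindefinition}[maintheorem]{Definition}
\theoremstyle{remark}
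\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainremark}[maintheorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Spaces of maps to the Riemann sphere]
{Flexibility and rigidity of spaces of\\ maps to the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact complex manifold $M$, we determine which components of the space of holomorphic maps $M\to\PP^1$ are Oka manifolds. They are the components pulled back from a curve of genus 0 or~1. Every other component is of logarithmic general type modulo the M\"obius group, so it is not even dominable. In particular, on a curve of genus $g\geq2$, no component of the space of meromorphic functions of degree $d>g$ is dominable. In genus~0 we strengthen the Oka property in all degrees: the space $R_d$ of rational maps of degree~$d$ is a flexible affine variety with the algebraic density property.
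\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction and statement of results}\label{section:intro}

The holomorphic maps from a compact connected complex manifold $M$ to the Riemann sphere form a complex space $\OO(M,\PP^1)$, which we give its reduced structure. The target is an Oka manifold, and one would like to know whether the mapping space inherits this property. Hanysz raised this problem for general compact sources in \cite[Section~2.2]{Hanysz}, and studied the case $M=\PP^1$.

\medskip
\textbf{Question:} \textit{Which components of $\OO(M,\PP^1)$ are Oka manifolds?}
\medskip

In this paper a \emph{curve}, when it is the source or target of a map, is a compact connected Riemann surface. Let $R_d(C)$ be the space of maps $C\to\PP^1$ of degree $d\geq1$, and put $R_d=R_d(\PP^1)$. Hanysz proved that $R_3$ is strongly dominable and strongly $\C$-connected \cite[Theorems~1.7 and~1.8]{Hanysz}. Bowman \cite{Bowman} began the study of $R_d(E)$ for an elliptic curve $E$, and Xie \cite{Xie} showed that $R_3$ and $R_3(E)$ are Oka. An, Du, Guo, Wang and Xie then proved that strong dominability is equivalent to the Oka property \cite{ADGWX1}, and obtained the following result, which is the closest to ours.

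\begin{maintheorem}[{\cite[Section~4]{ADGWX2}}]\label{thm:known}
The manifolds $R_d$ for $d\geq1$, and $R_d(E)$ for every elliptic curve $E$ and $d\geq2$, are Oka.
\end{maintheorem}

They also show that the maps of degree $d\geq2g$ from a curve of genus $g$ to $\PP^m$ form an Oka manifold when $m\geq\max\{2,g+1\}$. We go further in two directions. We answer the question for all sources, and we prove much stronger, algebraic, flexibility properties of $R_d$.

\begin{maindefinition}
An irreducible reduced complex space is \emph{dominable} if it receives a holomorphic map from some $\C^n$ whose image has nonempty interior.
\end{maindefinition}

Every connected Oka manifold is dominable; see \cite{Forstneric} for background. If $\pi\colon M\to C$ is a holomorphic surjection onto a curve, we write $\pi^*R_e(C)=\{h\circ\pi:h\in R_e(C)\}$. This is a closed subspace of $\OO(M,\PP^1)$ isomorphic to $R_e(C)$. The constant maps form a component isomorphic to $\PP^1$, and the other components are classified as follows.

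\begin{maintheorem}\label{thm:classification}
Let $M$ be a compact connected complex manifold, and $Z$ an irreducible component of $\OO(M,\PP^1)$ consisting of nonconstant maps. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Z$ is an Oka manifold.
\item $Z$ is dominable.
\item $Z=\pi^*R_e(C')$ for some $e\geq1$ and some holomorphic surjection $\pi$ from $M$ onto a curve $C'$ of genus $0$ or~$1$.
\end{enumerate}
\end{maintheorem}

The new implication is (b)$\Rightarrow$(c). The implication (c)$\Rightarrow$(a) is Theorem~\ref{thm:known}, and this is the only use we make of that theorem.

\begin{maincorollary}\label{cor:genus}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $C$ has genus $g\geq2$ and $d\geq g+1$, then $R_d(C)$ is a nonempty manifold with no dominable component. The bound on $d$ is sharp for every even $g$.
\item All components of $\OO(M,\PP^1)$ are Oka if and only if $M$ has no holomorphic surjection onto a curve of genus at least~$2$.
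\end{enumerate}
\end{maincorollary}

Thus, for a curve $C$, the space $\OO(C,\PP^1)$ is Oka exactly when $C$ is Oka.

The obstruction to dominability is algebraic. The quotient of $R_d(C)$ by postcomposition with $\PSL_2(\C)$ is the variety $P_d(C)$ of base-point-free pencils of degree $d$ on $C$. For special curves it can be reducible, singular and of excess dimension. The next theorem makes no generality assumption.

\begin{maintheorem}\label{thm:pencils}
Let $C$ be a curve and $P$ an irreducible component of $P_d(C)$. Then either $P=\pi^*P_e(C')$ for a map $\pi$ from $C$ onto a curve $C'$ of genus at most~$1$, or $P$ has positive dimension and is of logarithmic general type.
\end{maintheorem}

\begin{proof}[Overview of proof]
We map $P$ to $\Pic^d(C)$. A general fibre is a point or the complement of a Chow hypersurface in a Grassmannian. Proposition~\ref{prop:chow} shows that these complements are of logarithmic general type, apart from cases coming from genus 0 and~1. The proof uses a 2-form built from a holomorphic differential on the curve.

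If $P$ is not of logarithmic general type, it follows that $P$ is swept out by abelian varieties, up to subsets of codimension~2 in each of them. Proposition~\ref{prop:abelian} shows that the pencils in such a family come from an elliptic curve. The pieces are assembled in Section~\ref{section:classification}.
\end{proof}

We now return to the spaces $R_d$, which are smooth affine varieties of dimension $2d+1$.

\begin{maindefinition}
A smooth affine variety is \emph{flexible} if each tangent space is spanned by velocity vectors of algebraic actions of $(\C,+)$. It has the \emph{algebraic density property} if the Lie algebra of all algebraic vector fields is generated by those that are complete as holomorphic vector fields.
\end{maindefinition}

Each of these properties implies the Oka property. Neither is implied by it, as $\C^*$ shows.

\begin{maintheorem}\label{thm:flexible}
For every $d\geq1$, the variety $R_d$ is flexible and has the algebraic density property.
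\end{maintheorem}

\begin{proof}[Overview of proof]
In Section~\ref{subs:bezout}, B\'ezout's identity gives $4d+2$ explicit actions of $(\C,+)$ that span every tangent space. In Section~\ref{subs:density} we combine flexibility with the postcomposition action to obtain the density property.
\end{proof}

The dominating maps $\C^8\to R_3$ of \cite{Hanysz} involve exponentials and depend on choices made at each point. Both features can now be removed, in every degree.

\begin{maincorollary}\label{cor:flexible}
Let $d\geq1$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a dominating algebraic spray $R_d\times\C^{4d+2}\to R_d$, and a surjective algebraic morphism $\C^{2d+2}\to R_d$.
\item The algebraic automorphism group of $R_d$ is $k$-transitive for all $k$. Every finite subset of $R_d$ lies in the image of an algebraic morphism $\C\to R_d$.
\item Every point of $R_d$ has a neighbourhood biholomorphic to $\C^{2d+1}$.
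\end{enumerate}
\end{maincorollary}

\begin{mainremark}
Theorem~\ref{thm:flexible} has no analogue in genus~1, since $R_d(E)$ maps onto the elliptic curve $\Pic^d(E)$ for $d\geq2$. Hence, among the components in Theorem~\ref{thm:classification}, exactly the copies of the $R_e$ admit a dominant algebraic morphism from an affine space. We do not decide whether a non-dominable component can be $\C$-connected. In view of Theorem~\ref{thm:pencils}, the logarithmic Green--Griffiths--Lang conjecture predicts that it cannot.
\end{mainremark}

\section{Context: pencils and logarithmic Kodaira dimension}\label{section:context}

Section~\ref{subs:maps} reduces our question to the case of curves. Section~\ref{subs:kodaira} states the results from birational geometry that we need.

\subsection{Spaces of maps and spaces of pencils}\label{subs:maps}

We use Douady's complex structure on mapping spaces \cite{Douady}. The Zariski tangent space of $\OO(M,\PP^1)$ at $f$ is a subspace of $H^0(M,f^*T\PP^1)$.

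\begin{lemma}\label{lemma:stein}
Let $\pi\colon M\to C$ be a holomorphic surjection onto a curve. Then $\pi^*\colon\OO(C,\PP^1)\to\OO(M,\PP^1)$ is a closed embedding. If $\pi$ has connected fibres, the image is also open. Every nonconstant map $M\to\PP^1$ lies in the image of $\pi^*$ for some $\pi$ with connected fibres.
\end{lemma}

\begin{proof}
The map $\pi^*$ is holomorphic, preserves uniform distances, and is injective on Zariski tangent spaces. Its image consists of the maps that are constant on the fibres of $\pi$, which is a closed condition. So it is a closed embedding. A map close enough to $h\circ\pi$ sends each fibre of $\pi$ into a disc, and is therefore constant on it if the fibre is connected. The last assertion is Stein factorisation.
\end{proof}

Consequently every irreducible component of nonconstant maps in $\OO(M,\PP^1)$ is an irreducible component of some $R_d(C)$.

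A \emph{pencil} of degree $d$ on $C$ is a pair $(L,V)$, where $L\in\Pic^d(C)$ and $V\subset H^0(C,L)$ has dimension~2. The pencils form a projective scheme $G^1_d(C)$. After a choice of Poincar\'e bundle, the spaces $V$ form a vector bundle on it \cite[Chapter~IV]{ACGH}. We let $P_d(C)$ be the open set of pencils without base points, with its reduced structure, and write
$$\rho\colon P_d(C)\to\Pic^d(C),\qquad (L,V)\mapsto L.$$
A map of degree $d$ is a point of $P_d(C)$ together with a basis of $V$ up to scale. So $R_d(C)\to P_d(C)$ is a principal $\PSL_2(\C)$-bundle, locally trivial in the Zariski topology, and the irreducible components of the two spaces correspond.

\subsection{Results from birational geometry}\label{subs:kodaira}

A \emph{model} of an irreducible variety $P$ is a smooth projective variety $Y$ with a reduced simple normal crossings divisor $D$ and a proper birational morphism $Y\setminus D\to P$. The \emph{logarithmic Kodaira dimension} $\bar\kappa(P)=\kappa(K_Y+D)$ does not depend on the model. If $K_Y+D$ is big, then $P$ is of \emph{logarithmic general type}. Whenever we blow up a model, we replace $D$ by its reduced preimage, and we arrange that this has simple normal crossings.

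\begin{theorem}[{Iitaka \cite[Chapters~10 and~11]{Iitaka}}]\label{thm:iitaka}
If $\bar\kappa(P)\geq0$, then any model can be blown up so as to carry a surjective morphism $\iota\colon Y\to I$ with connected fibres, where $\dim I=\bar\kappa(P)$ and a very general fibre $F$ satisfies $\kappa(K_F+D|_F)=0$.
\end{theorem}

\begin{theorem}[{Kov\'acs--Patakfalvi \cite[Theorem~1.2]{KP}}]\label{thm:KP}
Let $Y\to B$ be a surjective morphism of smooth projective varieties with connected fibres, and $D$ a reduced simple normal crossings divisor on $Y$. If $K_F+D|_F$ is big on a very general fibre $F$, then
$$\kappa(K_Y+D)\geq\dim F+\kappa(B).$$
\end{theorem}

We shall apply this when $B$ has a generically finite map to an abelian variety. Then $\kappa(B)\geq0$, since a suitable holomorphic form pulls back to a nonzero canonical form on $B$.

\begin{theorem}[{Kawamata \cite[Theorem~1]{Kawamata}}]\label{thm:kawamata}
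The Albanese map of a smooth projective variety of Kodaira dimension $0$ is surjective with connected fibres.
\end{theorem}

\begin{theorem}\label{thm:CG}
A variety of logarithmic general type and dimension $n\geq1$ is not dominable.
\end{theorem}

This is a standard consequence of the equidimensional second main theorem \cite{CG,Shiffman}; see \cite[Chapter~3]{NW}. Indeed, a dominating map restricts to a generically nondegenerate map from $\C^n$. This lifts to a meromorphic map into a model $Y$ that omits $D$, and the second main theorem excludes such maps when $K_Y+D$ is big.

\section{Genus 0: flexibility and the density property}\label{section:genus0}

Let $S_k$ be the space of binary forms of degree $k$. Then $R_d$ is the quotient of $\{(p,q)\in S_d\times S_d:\Res(p,q)\neq0\}$ by scalars, where $\Res$ is the resultant. We use the following theorem.

\begin{maintheorem}[{\cite[Theorem~0.1 and Section~4]{AFKKZ}}]\label{thm:AFKKZ}
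Let $X$ be a smooth irreducible flexible affine variety of dimension at least~$2$. The group generated by the algebraic $(\C,+)$-actions on $X$ is $k$-transitive for all $k$, and the stabiliser of any point $x$ acts on $T_xX$ as $\SL(T_xX)$.
\end{maintheorem}

\subsection{Group actions from B\'ezout's identity}\label{subs:bezout}

Fix $z\in\C^2\setminus\{0\}$ and a nonzero linear form $\ell$ with $\ell(z)=0$. If $\Res(p,q)\neq0$, then the Sylvester map $S_{d-1}\times S_{d-1}\to S_{2d-1}$ is invertible. So there are unique $u,v\in S_{d-1}$ with
\begin{equation}\label{eq:bezout}
pv-qu=\ell^{2d-1}.
\end{equation}
They are regular functions of $(p,q)$, homogeneous of degree $-1$. Let $c$ be one of the two functions $p(z)^2$ and $q(z)^2$, and put
\begin{equation}\label{eq:action}
\alpha_t(p,q)=(p+tc\ell u,\;q+tc\ell v),\qquad t\in\C.
\end{equation}

\begin{lemma}\label{lemma:action}
Formula \eqref{eq:action} defines an algebraic action of $(\C,+)$ on $R_d$.
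\end{lemma}

\begin{proof}
Write $(p_t,q_t)=\alpha_t(p,q)$. Then $p_tv-q_tu=\ell^{2d-1}$, so the only possible common zero of $p_t$ and $q_t$ in $\PP^1$ is $[z]$. But $p_t(z)=p(z)$ and $q_t(z)=q(z)$, and these do not both vanish. Thus $\Res(p_t,q_t)\neq0$.

The same equations show that $u$, $v$ and $c$ are unchanged when $(p,q)$ is replaced by $(p_t,q_t)$. Hence $\alpha_{t'}\circ\alpha_t=\alpha_{t+t'}$. Finally, $c\ell u$ and $c\ell v$ are homogeneous of degree~1 in $(p,q)$, so the action descends to $R_d$.
\end{proof}

\begin{proof}[Proof of flexibility]
Since $p$ and $q$ are coprime, the map
$$S_d\times S_d\to S_{2d},\qquad(\dot p,\dot q)\mapsto p\dot q-q\dot p$$
has kernel $\C\cdot(p,q)$. Counting dimensions, we see that it identifies the tangent space of $R_d$ at $[p:q]$ with $S_{2d}$. By \eqref{eq:bezout}, the velocity of \eqref{eq:action} corresponds to $c\,\ell^{2d}$. At each point, at least one of the two choices of $c$ is nonzero.

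Now take $2d+1$ pairwise non-proportional linear forms $\ell$. Their $2d$th powers are a basis of $S_{2d}$, by the Vandermonde determinant. So the resulting $4d+2$ actions span every tangent space.
\end{proof}

\subsection{Proof of the density property}\label{subs:density}

We follow the method of Kaliman and Kutzschebauch \cite{KK}, in the form used for $\SL_2$-actions by Donzelli, Dvorsky and Kaliman \cite{DDK}. Let $\xi$ and $\zeta$ be the vector fields on $R_d$ with flows
$$[p:q]\mapsto[p:q+tp],\qquad[p:q]\mapsto[p+tq:q].$$
They are linearly independent at every point, because postcomposition is a free action. We view them as derivations of the coordinate ring $\C[R_d]$.

\begin{lemma}\label{lemma:kernels}
The products $fg$, with $f\in\ker\xi$ and $g\in\ker\zeta$, span $\C[R_d]$.
\end{lemma}

\begin{proof}
The variety $P_d(\PP^1)$ is affine: it is a point if $d=1$, and otherwise the complement of a hypersurface in $\Gr(2,S_d)$. Its regular functions lie in both kernels. So the span is a $\C[P_d(\PP^1)]$-submodule of $\C[R_d]$, and the assertion can be checked on principal open subsets of $P_d(\PP^1)$ over which $R_d$ is a trivial bundle. This reduces it to the same assertion for $\PSL_2(\C)$.

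The coordinate ring of that group is spanned by the monomials of even degree in the entries of a matrix of determinant~1. The two kernels contain the even polynomials in the first row and in the second row respectively. A monomial of even degree in each row is therefore a product of the required kind. A monomial of odd degree in each row becomes a difference of two such products when multiplied by the determinant.
\end{proof}

Choose linearly independent $z,z'\in\C^2$, and set
$$w=b\,p(z)q(z),\qquad
b=\frac{\bigl(p(z)q(z')-p(z')q(z)\bigr)^{d-1}}{\Res(p,q)}.$$
The function $b$ is homogeneous of degree $-2$ and invariant under both flows. So $w\in\C[R_d]$, and
$$\xi w=b\,p(z)^2\neq0,\qquad\zeta w=b\,q(z)^2\neq0,\qquad\xi^2w=\zeta^2w=0.$$
Let $f\in\ker\xi$ and $g\in\ker\zeta$. The fields $f\xi$, $wf\xi$, $g\zeta$ and $wg\zeta$ are complete, since along each orbit of $\xi$ or $\zeta$ they give an affine linear differential equation. Moreover,
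$$[f\xi,wg\zeta]-[wf\xi,g\zeta]=fg\,\nu,\qquad\text{where }\nu=(\xi w)\zeta+(\zeta w)\xi\neq0.$$
By Lemma~\ref{lemma:kernels}, the Lie algebra $\mathfrak g$ generated by the complete algebraic vector fields contains the nonzero module $\C[R_d]\,\nu$.

Let $\mathfrak m$ be the sum of all $\C[R_d]$-submodules contained in $\mathfrak g$. It is invariant under all algebraic automorphisms of $R_d$. By Theorem~\ref{thm:AFKKZ}, its values at any point $x$ form a nonzero $\SL(T_xR_d)$-invariant subspace of $T_xR_d$, which must be the whole space. By Nakayama's lemma, $\mathfrak m$ contains every algebraic vector field. This completes the proof of Theorem~\ref{thm:flexible}.

\begin{proof}[Proof of Corollary~\ref{cor:flexible}]
The composition of the $4d+2$ actions, with independent time parameters, is a dominating algebraic spray. Kusakabe proved that a smooth irreducible $n$-fold with such a spray is the image of a morphism from $\C^{n+1}$ \cite[Theorem~1.2]{Kusakabe}. This gives~(1).

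Multiple transitivity is Theorem~\ref{thm:AFKKZ}. It lets us move any finite set into a nontrivial orbit of \eqref{eq:action}, which gives~(2).

Finally, Varolin \cite{Varolin} proved that each point of a Stein $n$-fold with the density property has a neighbourhood biholomorphic to $\C^n$. The algebraic density property implies the density property, so this gives~(3).
\end{proof}

\section{Positive genus: pencils in a fixed linear system}\label{section:chow}

The goal of this section is the following result. For $r=2$ it is Wakabayashi's theorem \cite{Wakabayashi} on complements of irreducible plane curves of positive genus and degree at least~4.

\begin{mainproposition}\label{prop:chow}
Let $C$ be a curve of positive genus and $L$ a line bundle of degree $d$ on $C$. Let $W\subset H^0(C,L)$ be a base-point-free subspace of dimension $r+1\geq3$ that maps $C$ birationally onto its image in $\PP^r$. If $d\geq r+2$, then
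$$U=\{V\in\Gr(2,W):V\text{ has no base point}\}$$
is of logarithmic general type.
\end{mainproposition}

Put $X=\Gr(2,W)$ and $m=r-1$, so that $\dim X=2m$. The complement $\Delta=X\setminus U$ is the Chow hypersurface of the image curve. It is irreducible of degree $d$ in the Pl\"ucker embedding, so
$$K_X+\Delta\sim\OO_X(d-r-1)$$
is ample. This does not prove the proposition, because $\Delta$ is singular and the pair $(X,\Delta)$ need not be log canonical. We shall construct one canonical form whose poles can be controlled on any resolution.

\subsection{A 2-form on the space of pencils}\label{subs:form}

Fix a nonzero holomorphic 1-form $\omega$ on $C$. By the general position theorem \cite[Chapter~III, Section~1]{ACGH}, a general $s\in W$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It has $d$ simple zeros $x_1,\dots,x_d$, and $\omega$ vanishes at none of them.
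\item Any $r$ of these zeros impose independent conditions on $W$.
\end{enumerate}
For such $s$, the equations $t(x_i)=0$ define $d$ hyperplanes in general position in $\PP(W/\C s)\cong\PP^m$. For each $I\subset\{1,\dots,d\}$ with $|I|=m$, we have the pencil
$$V_I=\{t\in W:t(x_i)=0\text{ for }i\in I\},$$
which is the intersection point of $m$ of these hyperplanes. Choose one such $s$, and a hyperplane $W_0\subset W$ containing it, so that in addition:
\begin{enumerate}[label=\textup{(\roman*)},start=3]
\item No $V_I$ is contained in $W_0$.
\end{enumerate}

Let $T=\PP(W_0)\cong\PP^m$, and let $T^\circ\subset T$ be the nonempty Zariski-open set of $[s]$ satisfying (i)--(iii). We call the pencils $V_I$ arising from points of $T^\circ$ \emph{vertices}. Condition (iii) says that evaluation $W_0/\C s\to\bigoplus_{i\in I}L_{x_i}$ is bijective. Since a variation $\dot s$ moves $x_i$ with velocity $-\dot s(x_i)/s'(x_i)$, it follows that $(x_i)_{i\in I}$ is a local coordinate system on $T^\circ$.

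Now let
$$X'=\{([s],V)\in T\times X:s\in V\}.$$
The projection $X'\to T$ is a bundle with fibres $\PP(W/\C s)$. The projection $X'\to X$ is an isomorphism away from $\Gr(2,W_0)$, which has codimension~2 and contains no vertex. Let $\Delta'$ and $U'$ be the preimages of $\Delta$ and $U$ in $X'$. Over $T^\circ$, the divisor $\Delta'$ is a family of hyperplane arrangements in general position, so it has normal crossings.

Locally on $X'$, choose a holomorphically varying basis $s,t$ of $V$. Over $T^\circ$, let $y_i$ be the value $t(x_i)$, computed in a local frame of $L$ near $x_i$. Define
\begin{equation}\label{eq:Omega}
\Omega=\sum_{i=1}^d x_i^*\omega\wedge\frac{dy_i}{y_i}.
\end{equation}
This is modelled on the Atiyah--Hitchin symplectic form on spaces of based rational maps \cite{AH}. Related structures on elliptic curves appear in \cite{FMP}.

\begin{lemma}\label{lemma:Omega}
Formula \eqref{eq:Omega} defines a rational 2-form on $X'$ that is holomorphic on $U'$.
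\end{lemma}

\begin{proof}
A change of frame multiplies $y_i$ by a function of $x_i$, which does not alter the $i$th term. Replacing $t$ by $\lambda t+\lambda's$ adds $(\sum_ix_i^*\omega)\wedge d\lambda/\lambda$. This is zero by Abel's theorem, since the divisors $\sum_ix_i$ are linearly equivalent. So $\Omega$ is well defined. It is rational, because we may choose $t$ rationally, use a fixed rational section of $L$ as the frame, and observe that the sum is symmetric in the $x_i$.

For tangent vectors $\partial_1$ and $\partial_2$, the formula for the velocity of $x_i$ gives
$$\Omega(\partial_1,\partial_2)
=-\sum_{s(x)=0}\res_x\left(
\frac{\partial_1s\,\partial_2t-\partial_2s\,\partial_1t}{st}\,\omega\right).$$
Near any point of $U'$, the right-hand side is an integral over a fixed contour separating the zeros of $s$ from those of $t$. It is therefore holomorphic, even where zeros of $s$ collide.
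\end{proof}

We regard
\begin{equation}\label{eq:Theta}
\Theta=\frac{\Omega^m}{m!}
=\sum_{|J|=m}\;\bigwedge_{j\in J}\left(x_j^*\omega\wedge\frac{dy_j}{y_j}\right)
\end{equation}
as a rational form of top degree on $X$. It is holomorphic on $U$, by Lemma~\ref{lemma:Omega} and Hartogs' theorem.

\begin{lemma}\label{lemma:vertex}
We have $\divisor_X\Theta=H-\Delta$, where $H$ is an ample effective divisor containing no vertex.
\end{lemma}

\begin{proof}
Near a vertex $V_I$, the functions $(x_i,y_i)_{i\in I}$ are local coordinates, the $y_j$ with $j\notin I$ are units, and $\Delta$ has the equation $\prod_{i\in I}y_i=0$. So
$$\Theta=\varphi\bigwedge_{i\in I}\left(dx_i\wedge\frac{dy_i}{y_i}\right)$$
with $\varphi$ holomorphic. By (i), the term $J=I$ of \eqref{eq:Theta} contributes a unit to $\varphi$. Any other term contributes a multiple of $\prod_{i\in I\setminus J}y_i$. Hence $\varphi$ is nonzero at the vertex.

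Thus $\Theta$ is nonzero and has a simple pole along the irreducible divisor $\Delta$. So $H=\divisor_X\Theta+\Delta$ is effective and misses the vertices. It is ample because it is linearly equivalent to $K_X+\Delta$.
\end{proof}

\subsection{Poles on a resolution}\label{subs:poles}

Choose a smooth projective variety $Y$ and a birational morphism $\mu\colon Y\to X$ that factors through $X'$, such that $D=\mu^{-1}(\Delta)$ has simple normal crossings. Then $(Y,D)$ is a model of $U$.

\begin{lemma}\label{lemma:poles}
Let $\Gamma$ be a prime divisor on $Y$. Then $\ord_\Gamma\Theta\geq-1$. If equality holds, then $\mu(\Gamma)$ contains a vertex.
\end{lemma}

\begin{proof}
Let $\tilde Y$ be the normalisation of $Y$ in a finite extension of its function field over which all the $x_i$ are defined. Let $\tilde\Gamma$ be a prime divisor over $\Gamma$, with ramification index $e$. Then
$$\ord_{\tilde\Gamma}\Theta+1=e(\ord_\Gamma\Theta+1).$$
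Make rational choices as in Lemma~\ref{lemma:Omega}, so that the $y_i$ are nonzero rational functions on $\tilde Y$. Near a general point of $\tilde\Gamma$, let $z$ be a local equation for it. The maps $x_i$ are holomorphic there, because $C$ is compact. Each $dy_i/y_i$ is an integer multiple of $dz/z$ plus a holomorphic form. By \eqref{eq:Theta}, the form $\Theta$ has at most a simple pole along $\tilde\Gamma$. This proves the first assertion.

Suppose that there is a pole. Each term of the residue along $\tilde\Gamma$ has a factor $\bigwedge_{j\in J}x_j^*\omega|_{\tilde\Gamma}$, so one of these $m$-forms is nonzero. Hence the divisor $\sum_ix_i$ of $s$ moves in an $m$-dimensional family along $\tilde\Gamma$. In other words, the image $\Gamma'\subset X'$ of $\Gamma$ dominates $T$.

A general point of $\Gamma'$ therefore lies over $T^\circ$. Number the branches of $\Delta'$ through this point as $y_1=0,\dots,y_k=0$. Since the point is general, $\Gamma'$ is locally contained in all of them. Extend $y_1,\dots,y_k$ to local coordinates by $z_1,\dots,z_{2m-k}$. By \eqref{eq:Theta}, the form $\Theta$ is a holomorphic multiple of
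$$\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_k}{y_k}\wedge dz_1\wedge\dots\wedge dz_{2m-k}.$$
Its residue along $\Gamma$ is nonzero, so $dz_1\wedge\dots\wedge dz_{2m-k}$ has nonzero pullback to $\Gamma$. Thus $\dim\Gamma'\geq2m-k$, and $\Gamma'$ contains an open piece of the manifold $\{y_1=\dots=y_k=0\}$.

In particular, $\Gamma'$ contains an open piece of the linear subspace defined by these equations in some fibre $\PP(W/\C s)$ over $T^\circ$. Being closed and algebraic, it contains the whole subspace. Since $k\leq m$, that subspace contains a vertex.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chow}]
The divisor $G=\divisor_Y\Theta+D$ is linearly equivalent to $K_Y+D$. It is effective, by Lemma~\ref{lemma:poles} and the holomorphy of $\Theta$ on $U$. We claim that it contains every component $\Gamma$ of $\mu^*H$.

If $\Gamma\not\subset D$, then a general point of $\Gamma$ maps to $U\cap H$, where $\Theta$ is holomorphic and vanishes. So $\ord_\Gamma\Theta\geq1$. If $\Gamma\subset D$, then $\mu(\Gamma)\subset H$ contains no vertex, so $\ord_\Gamma\Theta\geq0$ by Lemma~\ref{lemma:poles}. In both cases $\Gamma$ occurs in $G$.

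It follows that $kG\geq\mu^*H$ for large $k$. Since $H$ is ample, $G$ is big.
\end{proof}

\begin{remark}
The condition $d\geq r+2$ excludes only elliptic normal curves, for which $K_X+\Delta$ is trivial. In genus $g\geq2$ it is automatic. Indeed, Riemann--Roch gives $d\geq r+g$ if $L$ is nonspecial, and Clifford's theorem gives $d\geq2r\geq r+2$ if $L$ is special.
\label{remark:clifford}
\end{remark}

\section{Positive genus: abelian families of pencils}\label{section:abelian}

Translating an elliptic function produces a compact family of base-point-free pencils. We show that families parametrised by abelian varieties occur only for pencils that come from elliptic curves.

\begin{mainproposition}\label{prop:abelian}
Let $A$ be an abelian variety of positive dimension, and $A^\circ\subset A$ a Zariski-open set whose complement has codimension at least~$2$. Let $\phi\colon A^\circ\to P_d(C)$ be a morphism such that $\rho\circ\phi$ extends to a finite morphism $A\to\Pic^d(C)$. Then $\dim A=1$, and each pencil $\phi(a)$ is pulled back by a map from $C$ onto an elliptic curve.
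\end{mainproposition}

\begin{proof}
Let $\LL$ be the pullback of a Poincar\'e bundle to $A\times C$, and $\VV$ the rank~2 bundle on $A^\circ$ formed by the pencils. We omit pullbacks by projections from the notation. As there are no base points, we have an exact sequence on $A^\circ\times C$:
$$0\to\LL^{-1}\otimes\det\VV\to\VV\to\LL\to0.$$
Extend $\det\VV$ to a line bundle on $A$, and put $N=\LL^2\otimes(\det\VV)^{-1}$. On $A^\circ\times C$, the class $c_1(N)^2=c_1(\VV)^2-4c_2(\VV)$ is pulled back from~$A^\circ$.

\smallskip
\textit{Step 1: $A$ is an elliptic curve.}
Use rational cohomology, and let $\eta\in H^2(C)$ be the class of a point. The K\"unneth decomposition is
$$c_1(N)=h+\gamma+2d\eta,\qquad h\in H^2(A),\quad\gamma\in H^1(A)\otimes H^1(C).$$
The class $\gamma$ is twice the corresponding component of $c_1(\LL)$. So $\gamma^2=-8\theta\eta$, where $\theta$ is the pullback of the theta class to $A$ \cite[Chapter~VIII, Section~2]{ACGH}. The class $\theta$ is ample, and in particular $\gamma\neq0$. We obtain
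$$c_1(N)^2=h^2+2h\gamma+(4dh-8\theta)\eta.$$
The last two terms vanish on $A^\circ\times C$. The restriction $H^j(A)\to H^j(A^\circ)$ is injective for $j\leq3$, because the complement has real codimension at least~4. Therefore $h=2\theta/d$ is ample and $h\gamma=0$.

If $\dim A\geq2$, then multiplication by $h$ is injective on $H^1(A)$ by the hard Lefschetz theorem, which is a contradiction. So $\dim A=1$ and $A^\circ=A$. Also $N^2=0$, and $N$ has degree $k>0$ on the curves $A\times\{x\}$.

\smallskip
\textit{Step 2: $N$ has degree zero on the fibres of a map to $A$.}
Define a morphism $u\colon C\to A$ by
$$N|_{A\times\{x\}}\cong\OO_A\bigl((k-1)[0]+[u(x)]\bigr).$$
Let $\psi\colon A\times C\to A$ be the submersion $\psi(a,x)=ka-u(x)$, and let $G=\psi^{-1}(0)$. The divisor $G$ meets $A\times\{x\}$ in a coset of the $k$-torsion subgroup. This coset consists of $k^2$ points with sum $k\,u(x)$, so it is a divisor of $N^k|_{A\times\{x\}}$.

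By the seesaw principle, $\OO(G)\cong N^k\otimes N_0$ for a line bundle $N_0$ on $C$. Then $0=G^2=2k^2\deg N_0$. So $G$ is numerically equivalent to $kN$, and $N$ has degree zero on every component of every fibre of $\psi$.

\smallskip
\textit{Step 3: trivialising the target.}
Let $S\to A$ be the ruled surface of one-dimensional quotients of $\VV$. The surjection $\VV\to\LL$ gives a finite surjective map $\Psi\colon A\times C\to S$ over $A$. Since $K_A$ is trivial, $\Psi^*K_S^{-1}\cong N$.

Let $\Gamma\subset S$ be the image of a component of a fibre of $\psi$. By Step~2, $K_S\cdot\Gamma=0$. The surface $S$ has Picard number~2, and $K_S$ is a nonzero numerical class with $K_S^2=0$. Hence $\Gamma$ is numerically proportional to $K_S$. It follows that $\Gamma^2=0$, that $\Gamma$ has arithmetic genus~1, and that $\Gamma$ dominates $A$. So $\Gamma$ is a smooth elliptic curve, unramified over $A$.

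These curves cover $S$. Any two distinct ones are disjoint, since their intersection number is zero. After base change by an isogeny onto $A$, three of them give three disjoint sections of $S$. An isogeny preserves the hypotheses and the set of pencils. We may therefore assume that $S=A\times\PP^1$, and define $N$ and $\psi$ afresh for the new family.

\smallskip
\textit{Step 4: the factorisation.}
Now $\Psi(a,x)=(a,f(a,x))$ for a morphism $f\colon A\times C\to\PP^1$, and $N\cong f^*\OO(2)$. By Step~2, $f$ is constant on the components of the fibres of $\psi$. Thus $f=f_0\circ\psi'$, where $A\times C\xrightarrow{\psi'}E\to A$ is the Stein factorisation of $\psi$. The curve $E$ maps onto $A$ and is the image of $A\times\{x\}$, so it is elliptic. Finally, $\phi(a)$ is the pencil of the nonconstant map $f_0\circ\psi'(a,\cdot)$, which factors through $E$.
\end{proof}

\section{The classification}\label{section:classification}

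\subsection{Proof of logarithmic general type}\label{subs:proof}

Call a surjection of curves $\pi\colon C\to C'$ \emph{exceptional} if either $C'$ is elliptic, or $C'=\PP^1$ and $h^0(\pi^*\OO(2))=3$. Let $\Sigma\subset P_d(C)$ be the union of the sets $\pi^*P_e(C')$, over all exceptional $\pi$ with $e\deg\pi=d$.

\begin{lemma}\label{lemma:countable}
There are only countably many sets $\pi^*P_e(C')$ in this union, and each is closed and irreducible.
\end{lemma}

\begin{proof}
Up to isomorphism of the target, a map onto an elliptic curve is determined by the kernel of the induced map of Jacobians. An abelian variety has only countably many algebraic subgroups. If $C'=\PP^1$, then $h^0(\pi^*T\PP^1)=3$. So the $\PSL_2(\C)$-orbit of $\pi$ is open, and $\pi$ gives an isolated point of $P_{\deg\pi}(C)$. There are finitely many such points in each degree.

For $C'$ of genus at most~1, the variety $G^1_e(C')$ is empty, or is a Grassmann bundle over $\Pic^e(C')$. The set $\pi^*P_e(C')$ is the intersection of its image in $G^1_d(C)$ with the open set $P_d(C)$.
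\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencils}]
If $P$ is a point, it has the form $\pi^*P_1(\PP^1)$. If $P\subset\Sigma$, then by Lemma~\ref{lemma:countable} and Baire's theorem it is contained in one of the sets $\pi^*P_e(C')$, and so equals that set. We may therefore assume that $\dim P>0$ and that a very general point of $P$ lies outside $\Sigma$. We must show that $P$ is of logarithmic general type.

\smallskip
\textit{Step 1: the fibres over the Picard variety.}
Choose a dense Zariski-open subset $Q$ of the closure of $\rho(P)$, contained in $\rho(P)$, on which $h^0(L)$ has a constant value $r+1$. The preimage of $Q$ in $P_d(C)$ is open in a Grassmann bundle over $Q$, so it is irreducible. It contains a dense open subset of the component $P$, so it is contained in $P$. Thus, for $L\in Q$, the fibre $U_L$ of $P$ over $L$ consists of all base-point-free pencils in $H^0(C,L)$.

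We claim that $U_L$ is a point or of logarithmic general type when $L$ is very general. It is a point if $r=1$, so let $r\geq2$. Let $\pi\colon C\to C'$ be the map onto the normalisation of the image of $C$ under $|L|$. Then $L=\pi^*L'$ and $H^0(C,L)=\pi^*H^0(C',L')$, where $|L'|$ is base-point-free and maps $C'$ birationally onto its image.

If $C'$ is elliptic, then $U_L\subset\Sigma$, contrary to assumption. Suppose $C'=\PP^1$, so that $L'=\OO(r)$. For any section $\sigma$ of $\pi^*\OO(2)$ and any nonzero linear form $\ell$, the section $\sigma\cdot\pi^*\ell^{r-2}$ of $L$ is a pullback. Hence $\sigma$ is the pullback of a section of $\OO(2)$, which is meromorphic and therefore holomorphic. So $\pi$ is exceptional, and again $U_L\subset\Sigma$.

Thus $C'$ has genus at least~2. The claim follows from Proposition~\ref{prop:chow} and Remark~\ref{remark:clifford}, applied to $(C',L')$.

Take a model $(Y,D)$ of $P$ that maps to a smooth projective birational model of $Q$. We continue to write $\rho$ for the map $Y\to\Pic^d(C)$. A very general fibre $(Y_L,D|_{Y_L})$ is a model of $U_L$. Theorem~\ref{thm:KP} now gives $\bar\kappa(P)\geq0$.

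\smallskip
\textit{Step 2: the fibres of the Iitaka fibration.}
Suppose that $\bar\kappa(P)<\dim P$. Blow up $Y$ to obtain $\iota\colon Y\to I$ as in Theorem~\ref{thm:iitaka}. Let $y\in Y$ be very general, let $F$ be the fibre of $\iota$ through $y$, and put $D_F=D|_F$. Then $\dim F>0$ and $\kappa(K_F+D_F)=0$.

Let $L=\rho(y)$, and let $\Phi$ be the connected component of $F\cap Y_L$ through $y$. It is a very general fibre of the Stein factorisations of both $\iota|_{Y_L}$ and $\rho|_F$. By the first description and adjunction, $K_\Phi+D|_\Phi$ is the restriction of the big divisor $K_{Y_L}+D|_{Y_L}$ to a subvariety through a general point. So it is big.

Let $B$ be a resolution of the base of the Stein factorisation of $\rho|_F$. Applying Theorem~\ref{thm:KP} to a blow-up of $F$ that maps to $B$, we get
$$0=\kappa(K_F+D_F)\geq\dim\Phi+\kappa(B)\geq\dim\Phi.$$
So $\rho|_F$ is generically finite. This gives $\kappa(F)\geq0$, and hence $\kappa(F)=0$.

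The map $\rho|_F$ factors through the Albanese map $\beta\colon F\to A$. By Theorem~\ref{thm:kawamata}, $\beta$ is birational. The induced map $A\to\Pic^d(C)$ is a translate of a homomorphism and is generically finite, so it is finite.

\smallskip
\textit{Step 3: the boundary is contracted.}
The ramification divisor of $\beta$ is an effective canonical divisor $K_F$ containing every $\beta$-exceptional prime divisor. So $\beta^*\beta_*D_F\leq k(K_F+D_F)$ for large $k$. A nonzero effective divisor on an abelian variety has positive Iitaka dimension, whereas $\kappa(K_F+D_F)=0$. Hence $\beta_*D_F=0$.

Therefore, outside a subset of codimension at least~2 in $A$, the inverse of $\beta$ is a morphism into $F\setminus D_F$. Composing with $Y\setminus D\to P$ gives a family as in Proposition~\ref{prop:abelian}. We conclude that $F\cong A$ is an elliptic curve whose image in $P$ lies in $\Sigma$. This contradicts the choice of $y$.
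\end{proof}

\subsection{Dominability and the Oka property}\label{subs:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Oka manifolds are dominable, so (a) implies (b). Lemma~\ref{lemma:stein} and Theorem~\ref{thm:known} show that (c) implies (a).

Suppose that $Z$ is dominable. By Lemma~\ref{lemma:stein}, $Z=\pi_0^*Z_0$ for a surjection $\pi_0\colon M\to C$ and an irreducible component $Z_0$ of some $R_d(C)$. The corresponding component $P$ of $P_d(C)$ is dominable, because the bundle map $Z_0\to P$ is open. By Theorems~\ref{thm:pencils} and~\ref{thm:CG}, we have $P=\pi^*P_e(C')$ with $C'$ of genus at most~1. Hence $Z=(\pi\circ\pi_0)^*R_e(C')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
(1) For $d\geq g$ and $f\in R_d(C)$, the bundle $f^*T\PP^1$ has degree $2d>2g-2$, so its $H^1$ vanishes. Thus $R_d(C)$ is smooth of dimension $2d+1-g$ at each of its points.

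Let $d\geq g+1$. A general $L\in\Pic^d(C)$ is nonspecial. If it had a base point $x$, then $K_C\otimes L^{-1}(x)$ would be effective of degree at most $g-2$. Such $L$ form a set of dimension at most $g-1$. So a general $L$ is base-point-free, and $R_d(C)$ is nonempty.

If $\pi^*R_e(C')$ is as in Theorem~\ref{thm:classification}(c), then $\deg\pi\geq2$. Its dimension is therefore at most $2e+1\leq d+1<2d+1-g$, so it is not a component. This proves the first assertion.

For sharpness, let $g$ be even and let $\pi\colon C\to\PP^1$ be a hyperelliptic double cover. Then $\pi^*R_{g/2}$ is a closed submanifold of $R_g(C)$ of the full dimension $g+1$. So it is an Oka component.

(2) If $M$ has no surjection onto a curve of genus at least~2, then all components are Oka by Lemma~\ref{lemma:stein} and Theorem~\ref{thm:known}. If it has one, Stein factorisation gives a surjection with connected fibres onto a curve $C$ of genus $g\geq2$. By Lemma~\ref{lemma:stein}, the components of $R_{g+1}(C)$ are then components of $\OO(M,\PP^1)$. By (1), they are not Oka.
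\end{proof}

\end{document}
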